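\documentclass[10pt,aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bbm,physics}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\iden}{\mathbbm{1}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\RoM}{\mathrm{RoM}}
\newcommand{\STAB}{\mathrm{STAB}}

\begin{document}
\title{The Optimal Cost of Predicting Magic from Few Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced robustness of magic measures how much nonstabilizerness is certified by $m$ Pauli expectation values on $n$ qubits. Its original algorithm is exponential in $m$, and the accompanying NP-hardness proof relies on data that no quantum state can produce. In this work, we determine the cost of computing it, up to constants in the exponent, in three settings. For local measurements on a lattice of dimension $D\geq2$, it can be estimated to error $\epsilon$ in time $n\,2^{O(\epsilon^{1-D})}$, linear in the system size, and computed exactly in time $2^{O(n^{1-1/D})}$. For arbitrary measurements with $2n\leq m\leq4^n$, the exact cost is $2^{O(n\log(m/n))}$. We prove that the first exponent is optimal under the gap exponential time hypothesis, and the other two under the exponential time hypothesis. All lower bounds hold for data that come from a quantum state, and those on lattices hold for one fixed product state. The algorithms rest on a compact linear program for the reduced stabilizer polytope that allows arbitrary sign dependencies, and on a locality theorem: windows of side $\ell$ determine the reduced robustness of a whole lattice up to $O(1/\ell)$.
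\end{abstract}

\maketitle

\section{Introduction}

Stabilizer circuits can be simulated efficiently on a classical computer~\cite{gottesman}, and they become universal when supplied with suitable nonstabilizer states~\cite{bk}. This makes nonstabilizerness, or magic, a resource that one would like to certify in the laboratory~\cite{veitch}. The robustness of magic (RoM)~\cite{howard} quantifies it for mixed states, but takes a full density matrix as input. Even with that input, deciding whether a state has any magic needs time superexponential in the number of qubits under the exponential time hypothesis (ETH)~\cite{leone}.

Varela \emph{et al.}~\cite{varela} proposed to work only with the expectation values of a set $\M$ of $m$ Pauli strings on $n$ qubits. They described the vertices of the corresponding projection of the stabilizer polytope and defined a reduced RoM, which lower bounds the RoM. They computed it in time $2^{O(\min\{m,n^2\})}$ and proved that membership in the projected polytope is NP-hard.

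Two faster methods are available. Liu \emph{et al.}~\cite{liu} found an efficiently computable formula when the frustration graph of $\M$ is perfect and there are no \emph{active dependencies}, that is, no commuting subsets whose product is $\pm\iden$; see also~\cite{macedo,mcnulty}. Active dependencies already occur for the XXZ chain and the square-lattice Ising model, and Refs.~\cite{liu,sabharwal} ask when they can be handled. Sun, Cheng and Zhang~\cite{sun} studied energy minimization over stabilizer states. They bounded the number of candidates by $(n+1)(2m)^n$, and gave an algorithm with runtime $n\,2^{O(k\log k)}$ for sparse Hamiltonians of range $k$ on a line. Combined with the ellipsoid method~\cite{gls}, their algorithm yields the reduced RoM in polynomial time on chains, and in time $2^{O(n^{1-1/D}\log n)}$ on $D$-dimensional lattices.

Two gaps remain. First, for $D\geq2$ these methods give no polynomial-time algorithm for general local measurements, even an approximate one. Second, the hardness proof of Ref.~\cite{varela} does not apply to experimental data. Its instances vanish on all observables other than $Z$ strings. If a quantum state reproduces such data, so does its dephased version, which is a stabilizer mixture. Every negative instance is therefore unphysical. What, then, is the cost of quantifying magic from data that come from a quantum state?

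We answer this question in the three settings of Table~\ref{tab}. For local measurements we give a linear-time approximation scheme in every dimension, and an exact algorithm without the logarithm in the exponent. We prove both optimal. For general measurements, the upper bound is a mild sharpening of the count in Ref.~\cite{sun}, and our contribution is the matching lower bound over the whole range of $m$.

\begin{table}[b]
\caption{Time needed to compute the reduced RoM, for $m\geq2n$ in the first row and $D\geq2$ in the others. Earlier bounds follow from Refs.~\cite{varela,sun}. The symbol $\Theta$ means that $O$ is achieved and $o$ is excluded for physical data, under ETH in the first two rows and Gap-ETH in the third.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Task & Earlier & This work\\ \hline
General, exact & $2^{O(\min\{m,\,n\log m\})}$ & $2^{\Theta(n\log(m/n))}$\\
Lattice, exact & $2^{O(n^{1-1/D}\log n)}$ & $2^{\Theta(n^{1-1/D})}$\\
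Lattice, error $\epsilon$ & $2^{O(n^{1-1/D}\log n)}$ & $n\,2^{\Theta(\epsilon^{1-D})}$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:alg} presents the linear program and the locality theorem, and Sec.~\ref{sec:hard} the lower bounds. Section~\ref{sec:ham} draws consequences for ground states, and Sec.~\ref{sec:end} concludes. The proofs are in the appendices.

\section{Reduced stabilizer polytope and robustness}
\label{sec:pre}

Let $\M=\{P_1,\dots,P_m\}$ consist of Hermitian $n$-qubit Pauli strings, none proportional to another or to $\iden$. The \emph{data} of a state $\rho$ are the vector $(\tr P_i\rho)_{i\in[m]}$, and a vector is \emph{physical} if it has this form. The reduced stabilizer polytope $\K=\STAB(\M)$ is the set of data of mixtures of stabilizer states. It does not change when idle qubits are added~\cite[Lemma~1]{varela}.

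A \emph{signed context} is a vector $v\in\{0,\pm1\}^m$ such that $\{P_i:v_i\neq0\}$ is a maximal commuting subset of $\M$, and the operators $v_iP_i$ with $v_i\neq0$ generate a stabilizer group, meaning an Abelian group without $-\iden$. We use the vertex description of Varela \emph{et al.}~\cite{varela},
\begin{equation}
\K=\mathrm{conv}\{\text{signed contexts}\}.
\label{eq:V}
\end{equation}
The reduced RoM is the least $\ell_1$ norm of the coefficients in an affine combination of vertices that equals the data $x$. Grouping positive and negative coefficients gives
\begin{equation}
\RoM_\M(x)=\min_{t\geq0}\{1+2t: x\in(1+t)\K-t\K\}.
\label{eq:rom}
\end{equation}
The sets $(1+t)\K-t\K$ are convex and increase with $t$, and $\RoM_\M(x)=1$ exactly when $x\in\K$. For any affine function $W$ and any $w>0$,
\begin{equation}
|W|\leq w\text{ on }\K\quad\Rightarrow\quad\RoM_\M(x)\geq W(x)/w.
\label{eq:wit}
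\end{equation}
We identify an operator $c_0\iden+\sum_ic_iP_i$ with the affine function $c_0+\sum_ic_ix_i$.

Place $n=L^D$ qubits on $[L]^D$. We call $\M$ \emph{$r$-local} if each observable is supported in a cube of side $r$. Both $D$ and $r$ are constants. Periodic boundaries are included, since folding the torus only changes $r$ by a constant factor. Inputs $x\in[-1,1]^m$ are rational, runtimes of exact algorithms omit a factor polynomial in the input length, and logarithms are in base two.

\section{Compact representation and locality}
\label{sec:alg}

The number of vertices of $\K$ can be exponential even for single-qubit observables~\cite{varela}. We avoid listing them by writing $\K$ as a linear image of a polytope with a short description.

\subsection{Reconstruction from boundaries}

We cut the measurement set along a branch decomposition~\cite{rs}. We assume $m\geq3$, since smaller sets are handled directly by Eq.~\eqref{eq:V}.

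\begin{defn}
A decomposition of $\M$ is a tree whose leaves are the indices in $[m]$ and whose other nodes have degree three. Each edge splits $[m]$ into two sides, $I$ and $\bar I$. Its boundary $\partial I$ is the set of qubits acted on by observables from both sides. The decomposition has type $(w,b)$, with $1\leq w\leq b$, if every boundary has at most $w$ qubits and the observables have at most $b$ distinct nontrivial restrictions to it, up to phase.
\end{defn}

\begin{thm}
\label{thm:lp}
Let $\M$ have a given decomposition of type $(w,b)$, and set $\Lambda=(4b/w)^{2w}$. In time $\Lambda^{O(1)}\mathrm{poly}(n,m)$ one can construct linear maps $\mathbf E$, $\Phi$ and $\nu$, with coefficients in $\{0,\pm1\}$, such that
\begin{equation}
\STAB(\M)=\{\Phi y:\ y\geq0,\ \mathbf Ey=0,\ \nu y=1\}.
\label{eq:lp}
\end{equation}
This description has $O(m\Lambda^3)$ variables and constraints. Moreover, $\RoM_\M(x)$ is the value of the linear program
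\begin{align}
\min_{y,y'\geq0}\ &\nu(y+y')\quad\mathrm{s.t.}\quad\mathbf Ey=\mathbf Ey'=0,\nonumber\\
&\nu(y-y')=1,\quad\Phi(y-y')=x.
\label{eq:romlp}
\end{align}
\end{thm}

The proof is in Appendix~\ref{app:lp}. The difficulty lies in the signs. A product of many observables on one side of a cut can equal a product on the other side, and the two signs must agree. Recording all products that are supported on the boundary would mean recording a stabilizer group on $w$ qubits, of which there are $2^{\Theta(w^2)}$.

We record instead the two binary spaces $A_I$ and $A_{\bar I}$ spanned by the \emph{restrictions} to $\partial I$ of the chosen observables on each side. There are few such pairs, because their generators come from a list of length $b$. Every product shared by the two sides lies in $A_I\cap A_{\bar I}$. These intersections commute with the chosen observables, and with each other across all cuts, so they can all be given definite signs at once. Sign consistency then becomes a local condition on the tree. The use of a commuting algebra shared by two sides follows the treatment of commuting Hamiltonians by Bravyi and Vyalyi~\cite{bv}.

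\subsection{Exact algorithm}

The algorithm chooses a decomposition, builds the program~\eqref{eq:romlp} and solves it. To state its cost, define the \emph{interaction graph} of $\M$ by joining two qubits when some observable acts on both.

\begin{cor}
\label{cor:exact}
The reduced RoM can be computed exactly in time
\begin{enumerate}
\item $2^{O(n\log(m/n))}$ for every $\M$ with $m\geq2n$;
\item $\min\{(2\Delta)^{O(k)},2^{O(k^2)}\}$ if the interaction graph has treewidth less than $k$ and at most $\Delta$ observables act on each qubit;
\item $2^{O(n^{1-1/D})}$ if $\M$ is $r$-local on $[L]^D$. For $D=1$, the linear program has $O(n)$ variables and constraints.
\end{enumerate}
\end{cor}

The proof is in Appendix~\ref{app:short}. Item 2 gives a tractable class for the question of Refs.~\cite{liu,sabharwal}: at bounded treewidth, arbitrary active dependencies and imperfect frustration graphs can be handled in polynomial time.

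\subsection{Approximation in linear time}

For a cube $B\subset\mathbb Z^D$, let $\M_B$ be the observables supported in $B$ and $x_B$ their data. Define
\begin{equation}
R_\ell(x)=\max_{B\text{ of side }\ell}\RoM_{\M_B}(x_B),
\end{equation}
where an empty set of observables contributes $1$.

\begin{thm}
\label{thm:local}
There is a constant $C=C(D,r)$ such that, for every $r$-local $\M$, every $x\in[-1,1]^m$ and every $\ell\geq r$,
\begin{equation}
R_\ell(x)\leq\RoM_\M(x)\leq R_\ell(x)+C/\ell.
\label{eq:local}
\end{equation}
Consequently, $\RoM_\M(x)$ can be computed to additive error $\epsilon$ in time $n\,2^{O(\epsilon^{1-D})}\mathrm{poly}(1/\epsilon)$. For an unknown state, single-qubit measurements on $O(\epsilon^{-2}\log(n/\delta))$ copies suffice, with failure probability $\delta$.
\end{thm}

The proof, in Appendix~\ref{app:local}, uses the shifting method~\cite{hm,baker}, which was applied to ground-state energies in Ref.~\cite{bbt}. Here every expectation value must be matched exactly, and the robustness must not accumulate over the windows. We therefore glue the positive and negative parts of the local decompositions separately, and then correct all remaining errors at once.

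The rate $1/\ell$ is sharp, even for product states. Take a ring of odd length $n\geq5$, folded onto a line, with $P_j=X_jZ_{j+1}$. The product state with $\langle X\rangle=\langle Z\rangle=1/\sqrt2$ has $x_j=1/2$. Consecutive observables anticommute, so $|\sum_jP_j|\leq(n-1)/2$ on $\K$, and Eq.~\eqref{eq:wit} gives $\RoM_\M(x)\geq1+1/(n-1)$. A window of length $n-1$ misses an observable. The remaining ones split into two classes, each with disjoint supports. Mixing the two states $2^{-n}\prod_{j\in\text{class}}(\iden+P_j)$ equally reproduces their data, so $R_{n-1}(x)=1$.

\section{Complexity lower bounds for physical data}
\label{sec:hard}

ETH implies that 3-SAT with $N$ variables and $O(N)$ clauses cannot be solved in time $2^{o(N)}$~\cite{ipz}. Gap-ETH~\cite{dinur,mr} makes the same assertion for distinguishing satisfiable formulas from those in which every assignment violates some fixed fraction of the clauses.

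We use both through graph coloring. Let $\mu(G)$ be the least number of monochromatic edges in a 3-coloring of an $N$-vertex graph $G$. The standard linear-size reductions give two facts.
\begin{itemize}
\item[(H1)] For graphs of maximum degree four, deciding whether $\mu(G)=0$ is NP-hard, and under ETH it cannot be done in time $2^{o(N)}$~\cite{gjs,ipz}.
\item[(H2)] Under Gap-ETH, there are constants $d$ and $\gamma>0$ such that $\mu(G)=0$ cannot be distinguished from $\mu(G)\geq\gamma N$ in time $2^{o(N)}$ for graphs of maximum degree $d$. This uses the gap-preserving reductions of Refs.~\cite{py,bot}.
\end{itemize}

Let $\ket T$ be the qubit state with Bloch vector $(1,1,1)/\sqrt3$. Our first bound shows that it is hard even to decide whether a given set of local measurements detects the magic of $\ket T^{\otimes n}$.

\begin{thm}
\label{thm:lattice}
For every $D\geq2$ there is an $r$ such that the following holds for $r$-local sets $\M$, with $x$ the data of $\ket T^{\otimes n}$.
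\begin{enumerate}
\item Distinguishing $\RoM_\M(x)=1$ from $\RoM_\M(x)\geq1+1/n$ is NP-hard. Under ETH it cannot be done in time $2^{o(n^{1-1/D})}$.
\item Under Gap-ETH, no algorithm that is given $\epsilon$ distinguishes $\RoM_\M(x)=1$ from $\RoM_\M(x)\geq1+\epsilon$ in time $2^{o(\epsilon^{1-D})}\mathrm{poly}(n)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:lattice}. We route the edges of $G$ through the lattice, as in lower bounds for geometric problems~\cite{marx,deberg}. Each node then receives a family of anticommuting observables, whose size is chosen so that their expectation values in $\ket T^{\otimes n}$ sum to exactly one. A stabilizer mixture can match this only by selecting one observable at every node, and commuting selections encode proper colorings.

Our second bound covers general measurement sets, from linearly many observables to exponentially many.

\begin{thm}
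\label{thm:general}
Let $m(n)$ be computable in time $\mathrm{poly}(n)$, with $2n\leq m(n)\leq4^n$ and $m(n+1)\leq4m(n)$. Consider physical data $x$ for at most $m(n)$ observables on $n$ qubits. Under ETH, no algorithm distinguishes $\RoM_\M(x)=1$ from $\RoM_\M(x)\geq1+1/(2|\M|^4)$ in time $2^{o(n\log(m(n)/n))}$.
\end{thm}

For example, $m=n^2$ observables cost $2^{\Theta(n\log n)}$. The proof is in Appendix~\ref{app:general}. Leone, Eisert and Oliviero~\cite{leone} obtained their bound for complete density matrices by storing quadratically many bits in a stabilizer state. We apply this idea in many small registers. The new obstacle is that we must write down the data of a solution without knowing the solution. We overcome it by splitting each color into two random shares, stored so that each observable reveals at most the two colors it is meant to compare. This is a zero-knowledge argument in the spirit of Feige and Kilian~\cite{fk}. One extra qubit then makes the data physical.

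Finally, Theorem~\ref{thm:local} has no analogue for arbitrary $\M$.

\begin{prop}
\label{prop:apx}
For every $0<\eta<1/2$, it is NP-hard to distinguish $\RoM_\M(x)=1$ from $\RoM_\M(x)\geq m^{1/2-\eta}$ for physical data $x$.
\end{prop}

The proof, in Appendix~\ref{app:short}, builds on the connection with independent sets in Refs.~\cite{varela,macedo,liu}.

\section{Nonstabilizerness of lattice ground states}
\label{sec:ham}

A natural choice of $\M$ is the set of Pauli terms of a local Hamiltonian. Ref.~\cite{varela} studied the ANNNI and XXZ chains in this way, with ten and nine qubits. Both have active dependencies,
\begin{align}
(Z_1Z_2)(Z_2Z_3)(Z_1Z_3)&=\iden,\\
(X_1X_2)(Y_1Y_2)(Z_1Z_2)&=-\iden,
\end{align}
so the formula of Ref.~\cite{liu} does not cover them. By Corollary~\ref{cor:exact}, the reduced RoM of either chain is the value of one linear program of size $O(n)$.

Theorem~\ref{thm:local} also controls the thermodynamic limit. Consider a translation-invariant state on $\mathbb Z^D$ and a translation-invariant $r$-local measurement set. Let $R(\ell)$ be the reduced RoM of the observables inside $[\ell]^D$. For $L\geq\ell\geq r$, Eq.~\eqref{eq:local} gives $R(\ell)\leq R(L)\leq R(\ell)+C/\ell$. Hence the limit exists and
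\begin{equation}
0\leq R(\infty)-R(\ell)\leq C/\ell.
\end{equation}
No spectral gap or decay of correlations is assumed, so the same error bound holds at critical points and at any temperature.

\section{Conclusion and open questions}
\label{sec:end}

We have found the optimal exponents, under ETH or Gap-ETH, for computing the reduced RoM of general measurement sets and for computing or approximating it on lattices. The promise that the data come from a quantum state does not lower any of them. For local measurements at fixed accuracy, logarithmically many copies and linear classical time suffice.

Our results are asymptotic. The constant $C$ in Theorem~\ref{thm:local} and the range $r$ in Theorem~\ref{thm:lattice} are large, and we have not optimized them. It remains open whether the lattice lower bounds hold for nearest-neighbor observables, and whether the exponent $1/2$ in Proposition~\ref{prop:apx} can be raised.

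\appendix
\onecolumngrid

\section{Short proofs}
\label{app:short}

We repeatedly use three standard facts. In a pure stabilizer state, every Pauli expectation is $0$ or $\pm1$, and the strings with nonzero expectation commute. A string that anticommutes with a stabilizer has expectation zero. The normalized projector onto the code of a stabilizer group $\mathcal S$ is a stabilizer mixture, and its expectation vanishes on every string outside $\pm\mathcal S$.

\subsection{Proof of Corollary \ref{cor:exact}}

Linear programs are solvable in polynomial time~\cite{gls}, so by Theorem~\ref{thm:lp} it suffices to find suitable decompositions.

1. Every decomposition has type $(n,m)$, so $\Lambda=(4m/n)^{2n}$.

2. A tree decomposition with bags of size at most $2k$ can be found in time $2^{O(k)}n$~\cite{korhonen}. The support of each observable is a clique, so it lies in a bag. Attach the observable to that bag as a leaf, and split nodes of high degree into trees of copies of the same bag. A qubit acted on from both sides of an edge lies in the bag at an end of that edge. Deleting branches without observables and suppressing nodes of degree two therefore gives a decomposition with $w=2k$. We may take $b=w\Delta$ or $b=4^w$, which gives the two bounds.

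3. Order the observables by the least first coordinate in their support, and attach them in this order to a path. Every boundary lies in a slab of thickness $r$, so we may take $w=rL^{D-1}$. At most $\Delta=r^D4^{r^D}$ observables act on a qubit. With $b=w\Delta$ we get $\Lambda=(4\Delta)^{2w}=2^{O(L^{D-1})}$, and $m\leq\Delta n$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:apx}}

For every $\eta>0$, it is NP-hard to distinguish $m$-vertex graphs with chromatic number at most $m^{\eta/2}$ from those with independence number at most $m^{\eta/2}$~\cite{fk,zuckerman}. Given such a graph, put $P_i=X_i\prod_{j<i,\,j\sim i}Z_j$. These strings anticommute exactly along the edges, and no nonempty product of distinct ones is proportional to $\iden$. Let $H=\sum_iP_i$ and $q=\lceil\sqrt m\rceil$. The state proportional to $(\iden+H/q)^2$ has
\begin{equation}
x_i=\theta:=\frac{2q}{q^2+m}\quad\text{for all }i,\qquad\frac1q\leq\theta\leq\frac1{\sqrt m}.
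\end{equation}
In the first case there are at most $\sqrt m$ color classes. Give weight $\theta$ to the normalized code projector of each class, and the remaining weight to the maximally mixed state. This reproduces $x$, so $\RoM_\M(x)=1$. In the second case $|H|\leq m^{\eta/2}$ on $\K$. Equation~\eqref{eq:wit} then gives $\RoM_\M(x)\geq m^{1-\eta/2}/q\geq m^{1/2-\eta}$ for large $m$. \hfill$\square$

\section{Proof of Theorem \ref{thm:lp}}
\label{app:lp}

Let $p_i\in\F^{2n}$ be the binary vector of $P_i$, and let $\omega$ be the symplectic form. Orthogonality always refers to $\omega$. Let $\pi_I=\pi_{\bar I}$ set to zero the coordinates of all qubits outside $\partial I$. Suppose $I$ and $J$ are disjoint sides, possibly of different edges, with $i\in I$ and $j\in J$. A qubit acted on by both $P_i$ and $P_j$ lies in $\partial I\cap\partial J$. A qubit of $\partial J$ acted on by $P_i$ lies in $\partial I$. Hence
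\begin{equation}
\omega(p_i,p_j)=\omega(\pi_Ip_i,p_j)=\omega(\pi_Ip_i,\pi_Jp_j),\qquad\pi_J\pi_Ip_i=\pi_Jp_i.
\label{eq:res}
\end{equation}

A \emph{label} for the edge with sides $I,\bar I$ consists of:
\begin{itemize}
\item two mutually orthogonal spaces $A_I$ and $A_{\bar I}$, each spanned by some of the vectors $\pi_Ip_1,\dots,\pi_Ip_m$;
\item a stabilizer group $\C_I=\C_{\bar I}$ whose set of binary vectors is $A_I\cap A_{\bar I}$;
\item a value $v_i\in\{0,\pm1\}$, if the edge ends at the leaf $i$.
\end{itemize}
The form $\omega$ is nondegenerate on the boundary qubits, so $\dim A_I+\dim A_{\bar I}\leq2w$. Choosing bases among the restrictions shows that there are at most $\sum_{j\leq2w}\binom{2b}{j}\leq(eb/w)^{2w}$ pairs of spaces. Their intersection has dimension at most $w$, which leaves at most $2^w$ choices of $\C_I$. Since $\sqrt2\,e<4$, each edge has at most $3\Lambda$ labels, and this count also shows how to list them.

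A labeling of all edges is \emph{valid} if it satisfies the following conditions, each of which can be checked by Gaussian elimination.
\begin{itemize}
\item[(L)] At a leaf $i$, put $I=\{i\}$. If $v_i=\pm1$, then $A_I=\mathrm{span}(\pi_Ip_i)$, and $v_iP_i$ together with $\C_I$ generates a stabilizer group. If $v_i=0$, then $A_I=0$ and $\pi_Ip_i$ is not orthogonal to $A_{\bar I}$.
\item[(N)] At an internal node whose three branches have leaf sets $I,J,K$, we have $A_{\bar K}=\pi_K(A_I+A_J)$, and likewise after permuting $I,J,K$. The groups $\C_I,\C_J,\C_K$ together generate a stabilizer group.
\end{itemize}
For $v\in\{0,\pm1\}^m$, write $S=\{i:v_i\neq0\}$ and $V_I=\mathrm{span}\{p_i:i\in S\cap I\}$.

\textbf{Claim 1:} Every signed context $v$ is the vector of leaf values of a valid labeling.

Set $A_I=\pi_IV_I$ for every side. By Eq.~\eqref{eq:res}, $A_I$ is orthogonal to both $A_J$ and $V_J$ whenever $I$ and $J$ are disjoint. In particular $A_I\perp A_{\bar I}$. The conditions on the spaces in (N) follow from the last identity in Eq.~\eqref{eq:res}, and those in (L) from the maximality of $S$.

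The space $A_I\cap A_{\bar I}$ is orthogonal to $V_{\bar I}$ and to $V_I$, hence to every $p_i$ with $i\in S$. Any two edges of a tree have a pair of disjoint sides, so the intersections belonging to any two edges are orthogonal as well. Thus $\omega$ vanishes on the space spanned by $\{p_i\}_{i\in S}$ and all these intersections. Extend $\langle v_iP_i:i\in S\rangle$ to a stabilizer group $\mathcal G$ with this space of binary vectors, by giving arbitrary signs to additional basis vectors. Let $\C_I$ be the subgroup of $\mathcal G$ with binary vectors in $A_I\cap A_{\bar I}$. All groups generated in (L) and (N) lie in $\mathcal G$, so the labeling is valid.

\textbf{Claim 2:} The leaf values $v$ of a valid labeling form a signed context.

Every side with more than one element is the union of two branches at an internal node. Induction on $|I|$, using (L), (N) and Eq.~\eqref{eq:res}, therefore gives $A_I=\pi_IV_I$ for all sides. Now consider the edge at leaf $i$. If $i\in S$, orthogonality of its two spaces shows that $P_i$ commutes with all $P_j$, $j\in S$. If $i\notin S$, condition (L) shows that $P_i$ anticommutes with one of them. So $S$ indexes a maximal commuting set.

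For the signs, let $R\subseteq S$ satisfy $\sum_{i\in R}p_i=0$, and put $G_I=\prod_{i\in R\cap I}v_iP_i$. The Hermitian strings $G_I$ and $G_{\bar I}$ have the same binary vector. This vector is supported on $\partial I$, so it lies in $A_I\cap A_{\bar I}$. Hence either $G_I$ or $-G_I$ belongs to $\C_I$.

We show by induction on $|I|$ that $G_I\in\C_I$. At a leaf, $G_I$ is $\iden$ or $v_iP_i$, and (L) excludes $-G_I\in\C_I$. At an internal node, $G_{\bar K}=G_IG_J$ lies in the stabilizer group generated by $\C_I,\C_J,\C_K$. That group cannot also contain $-G_{\bar K}$, so $G_{\bar K}\in\C_K$. Finally, for any edge, $\prod_{i\in R}v_iP_i=G_IG_{\bar I}$ lies in $\C_I$ and is therefore not $-\iden$. This proves the claim.

It remains to apply the junction-tree construction~\cite{wj}. For each internal node $u$, introduce a variable $y_{u,\tau}\geq0$ for every triple $\tau$ of labels on its edges that satisfies (N), and (L) at any adjacent leaves. There are $O(m\Lambda^3)$ variables. The equations $\mathbf Ey=0$ require that adjacent internal nodes give the same total weight to each label of their common edge. Let $\nu y=\sum_\tau y_{u,\tau}$ for one fixed $u$; the equations make this sum the same for all $u$. Let $(\Phi y)_i=\sum_\tau y_{u,\tau}v_i(\tau)$, where $u$ is adjacent to leaf $i$.

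The marginals of any distribution on valid labelings satisfy these equations with $\nu y=1$. Conversely, given such a $y$, sample a triple at one node and move outward, sampling at each node conditionally on the label of the edge just crossed. This produces a valid labeling with marginals $y$. Equation~\eqref{eq:lp} now follows from the two claims and Eq.~\eqref{eq:V}. Since $\nu y=0$ forces $y=0$, the feasible $y$ with $\nu y=t$ map onto $t\K$ for every $t\geq0$. Thus Eq.~\eqref{eq:romlp} is a restatement of Eq.~\eqref{eq:rom}. \hfill$\square$

\section{Proof of Theorem \ref{thm:local}}
\label{app:local}

Say that two observables overlap if their supports meet. With $\Delta=r^D4^{r^D}$, each observable overlaps at most $r^D\Delta$ observables, itself included. Greedy coloring therefore partitions $\M$ into $c=(r^D\Delta)^2$ classes, some possibly empty, such that no observable overlaps two members of one class. In particular, members of a class have disjoint supports.

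\begin{lem}
\label{lem:lip}
We have $[-1/c,1/c]^m\subseteq\K$. Moreover, $|\RoM_\M(x)-\RoM_\M(x')|\leq c\|x-x'\|_\infty$ for all $x,x'\in\mathbb R^m$.
\end{lem}

\begin{proof}
Let $z\in[-1,1]^m$. For each class $Q$, the state $2^{-n}\prod_{i\in Q}(\iden+z_iP_i)$ is a mixture of normalized code projectors. A product of two or more members of $Q$ overlaps each of its factors, so it is not proportional to an observable in $\M$. The data of this state are therefore $z_i$ on $Q$ and zero elsewhere. Averaging over the classes gives $z/c\in\K$.

Now let $e=x-x'\neq0$ and $\eta=c\|e\|_\infty$. Then $\pm e/\eta\in\K$, so $e\in\frac\eta2\K-\frac\eta2\K$. If $x'\in(1+t)\K-t\K$, convexity gives $x\in(1+t+\frac\eta2)\K-(t+\frac\eta2)\K$. Hence $\RoM_\M(x)\leq\RoM_\M(x')+\eta$, and the reverse inequality follows by symmetry.
\end{proof}

Deleting coordinates from a decomposition of $x$ shows that $R_\ell(x)\leq\RoM_\M(x)$. The lemma with $x'=0$ gives $\RoM_\M(x)\leq1+c$.

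For the upper bound, write $R_\ell(x)=1+2t$. For $a\in\{0,\dots,\ell-1\}$, tile $\mathbb Z^D$ by cubes of side $\ell$ with corners in $(a,\dots,a)+\ell\mathbb Z^D$. On the qubits of each tile $B$ there are stabilizer mixtures $\sigma_B$ and $\sigma'_B$ such that $(1+t)\sigma_B-t\sigma'_B$ reproduces $x_B$. The same $t$ serves all tiles, because the sets in Eq.~\eqref{eq:rom} increase with $t$. Let $z^{(a)}$ be the data of the operator
\begin{equation}
(1+t)\bigotimes_B\sigma_B-t\bigotimes_B\sigma'_B.
\end{equation}
Then $z^{(a)}\in(1+t)\K-t\K$. If $P_i$ lies inside a tile, $z^{(a)}_i=x_i$. Otherwise $|z^{(a)}_i-x_i|\leq2+2t\leq c+2$, and for each $i$ this case occurs for at most $Dr$ values of $a$. The average $\bar z$ over $a$ thus satisfies $\RoM_\M(\bar z)\leq1+2t$ and $\|x-\bar z\|_\infty\leq(c+2)Dr/\ell$. Lemma~\ref{lem:lip} proves Eq.~\eqref{eq:local} with $C=c(c+2)Dr$.

For the algorithm, assume that each observable is specified by its position and its action there. Round the data to accuracy $\epsilon/(2c)$, which changes the answer by at most $\epsilon/2$, and take $\ell=\lceil2C/\epsilon\rceil$. At most $n\ell^D$ cubes meet the lattice. By Corollary~\ref{cor:exact}, each costs $2^{O(\ell^{D-1})}\mathrm{poly}(\ell)$.

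For an unknown state, each class can be measured in one single-qubit Pauli setting. By Hoeffding's inequality and a union bound, $O(c^3\epsilon^{-2}\log(2m/\delta))$ copies give all $x_i$ to accuracy $\epsilon/c$. By Lemma~\ref{lem:lip} this adds at most $\epsilon$ to the error. Rescaling $\epsilon$ and using $m\leq\Delta n$ completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm:lattice}}
\label{app:lattice}

Fix an even $d\geq4$, and let $G$ have $N$ vertices and maximum degree at most $d$. We construct in polynomial time an $r$-local set $\M$, with $r=r(D,d)$, on $n=\Theta(N^{D/(D-1)})$ qubits. The data $x$ of $\ket T^{\otimes n}$ will be rational and satisfy
\begin{equation}
\mu(G)=0\ \Rightarrow\ \RoM_\M(x)=1,\qquad\text{and}\qquad\RoM_\M(x)\geq1+\mu(G)/n.
\label{eq:gap}
\end{equation}
Since $n^{1-1/D}=\Theta(N)$, item 1 then follows from (H1). Item 2 follows from (H2) with $\epsilon=\gamma N/n$, for which $\epsilon^{1-D}=\Theta(N)$.

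\textbf{Routing.} Let $L_0=\lceil N^{1/(D-1)}\rceil$ and $\tau=(2D-3)L_0$. Every permutation of the grid $[L_0]^{D-1}$ can be realized, constructively, by $\tau$ rounds of disjoint swaps of neighbors. This follows from the bounds $\mathrm{rt}(\text{path on }L_0\text{ vertices})\leq L_0$ and $\mathrm{rt}(H\times H')\leq2\,\mathrm{rt}(H)+\mathrm{rt}(H')$ on the routing number~\cite{acg}.

Identify the vertices of $G$ with distinct grid points, and place vertex $u$ at $(u,0)\in\mathbb Z^D$. Split the edges greedily into at most $2d$ matchings. For each matching, route the permutation that exchanges the endpoints of its edges. For an edge $uv$, let $q_0=u,q_1,\dots,q_\tau=v$ be the trajectory starting at $u$. Replace the edge by a path from $u$ to $v$ through new nodes at
\begin{equation}
(q_1,1),\dots,(q_\tau,\tau),(v,\tau-1),\dots,(v,1).
\end{equation}
The last link of each path requires its endpoints to have different colors, and all other links require equal colors. The resulting graph is simple and has maximum degree at most $d$. It fits in a cube of side $\tau+1$, each site holds at most $4d$ nodes, and linked nodes are at $\ell_\infty$ distance one. Let $N'$ be its number of nodes.

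\textbf{Observables.} Give each node exactly $d$ pairs of qubits. Two linked nodes share one pair, and the remaining pairs are private. Write $(\sigma_1,\sigma_2,\sigma_3)=(X,Y,Z)$. For a node $z$ and a color $k$, let $Q_{z,k}$ act as $\sigma_k\otimes X$ on each pair of $z$, with one exception: on the pair of an inequality link, one designated endpoint acts as $\sigma_k\otimes Z$. For linked nodes, $Q_{z,k}$ and $Q_{z',k'}$ then commute exactly when $(k,k')$ satisfies the link. For a single node, $Q_{z,k}$ and $Q_{z,k'}$ always commute, because $d$ is even.

Each node also receives the ternary-tree strings of Ref.~\cite{jiang}. It has one further private qubit for each word over $\{1,2,3\}$ of length less than $2d$. For $\alpha\in\{1,2,3\}^{2d}$, let $\Gamma_{z,\alpha}$ act as $\sigma_{\alpha_j}$ on the qubit $\alpha_1\cdots\alpha_{j-1}$, for $j=1,\dots,2d$. Two distinct strings act differently on exactly one shared qubit, so they anticommute. The measurement set consists of the operators
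\begin{equation}
P_{z,\alpha}=Q_{z,\alpha_1}\Gamma_{z,\alpha}.
\end{equation}
The $3^{2d}$ observables of one node anticommute pairwise. Each has weight $4d$, so its expectation in $\ket T^{\otimes n}$ is $x_{z,\alpha}=3^{-2d}$. Enlarging every site to a cube of constant side makes room for the qubits, and unused qubits stay idle. This gives an $r$-local set with $n=\Theta(L_0^D)$ and $n\geq dN'$.

\textbf{Colorable graphs.} Extend a proper coloring of $G$ along the paths, and shift all colors by one uniformly random element of $\mathbb Z_3$. For each node $z$, choose $\alpha(z)$ uniformly among the words whose first letter is its color. The strings $P_{z,\alpha(z)}$ commute, and they are independent because each acts on private qubits. Some stabilizer state thus gives all of them the value $+1$. Every other observable anticommutes with the chosen one at its node and has value zero. Each $\alpha(z)$ is uniformly distributed, so the resulting mixture has data $x$.

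\textbf{General graphs.} In a pure stabilizer state, at most one observable per node has nonzero expectation. If $P_{z,\alpha}$ does, call $z$ active and color it $\alpha_1$. Color the inactive nodes arbitrarily. Every link between active nodes is satisfied, so the path of every monochromatic edge of $G$ contains an inactive node. Each node lies on at most $d$ paths, so at least $\mu(G)/d$ nodes are inactive. For $W=\sum_{z,\alpha}P_{z,\alpha}$ we obtain $|W|\leq N'-\mu(G)/d$ on $\K$, whereas $W(x)=N'$. By Eq.~\eqref{eq:wit}, $\RoM_\M(x)\geq1+\mu(G)/(dN')$, which proves Eq.~\eqref{eq:gap}. \hfill$\square$

\section{Proof of Theorem \ref{thm:general}}
\label{app:general}

We first show that one additional qubit makes any data physical while preserving the answer.

\begin{lem}
\label{lem:lift}
Let $x\in[-1,1]^m$ and $\delta=(m+1)^{-2}$. Define
\begin{equation}
\M'=\{P_i\otimes Z\}_{i\in[m]}\cup\{\iden\otimes Z,\ \iden\otimes X\},\qquad x'=(\delta x,\ \delta,\ 1-\delta).
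\end{equation}
Then $x'$ is physical, and $x\in\STAB(\M)$ implies $x'\in\STAB(\M')$. Suppose instead that $g=c_0\iden+\sum_ic_iP_i$ satisfies $g(x)=0$, $g\geq1$ on $\STAB(\M)$, and $\sum_{i=0}^m|c_i|\leq\kappa$. Then $\RoM_{\M'}(x')\geq1+\delta/\kappa$.
\end{lem}

\begin{proof}
The operators $\rho_\pm=2^{-n}(\iden\pm\frac1m\sum_ix_iP_i)$ are states. Let $\tau_\pm$ be the qubit states with Bloch vectors $(1-\delta,\,0,\,(1\pm m)\delta)$, whose squared lengths are at most $1-\delta+\delta^2\leq1$. Then $\frac12(\rho_+\otimes\tau_++\rho_-\otimes\tau_-)$ has data $x'$. If a stabilizer mixture $\sigma$ has data $x$, then $\sigma\otimes(\delta\ketbra{0}{0}+(1-\delta)\ketbra{+}{+})$ has data $x'$.

For the last assertion, put
\begin{equation}
W=\iden\otimes X+(1+\kappa^{-1})\,\iden\otimes Z-\kappa^{-1}g\otimes Z,
\end{equation}
so that $W(x')=1+\delta/\kappa$. Consider a pure stabilizer state. If $\langle\iden\otimes X\rangle=\pm1$, all other terms vanish. If $\langle\iden\otimes Z\rangle=\pm1$, the state is a product of stabilizer states and $\langle W\rangle=\pm[1+(1-\langle g\rangle)/\kappa]$, with $1\leq\langle g\rangle\leq\kappa$. Otherwise only the last term contributes, and its modulus is at most one. In every case $|\langle W\rangle|\leq1$, and Eq.~\eqref{eq:wit} applies.
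\end{proof}

\begin{lem}
\label{lem:red}
Let $G$ have $N$ vertices and maximum degree four, and let $1\leq s\leq\sqrt N$ be an integer. In time $\mathrm{poly}(N,2^s)$ one can construct a set $\M'$ of at most $6N2^{8s}$ observables on at most $40N/s$ qubits, together with physical data $x'$. If $G$ is 3-colorable then $\RoM_{\M'}(x')=1$, and otherwise $\RoM_{\M'}(x')\geq1+1/(2|\M'|^4)$.
\end{lem}

\begin{proof}
We construct $(\M,x)$ and then apply Lemma~\ref{lem:lift}. The three colors are the nonzero elements of $\F^2$.

\textbf{Registers.} A register has $h=3s$ qubits. For a subspace $U\subseteq\F^h$, let $\ket U$ be the uniform superposition of its elements. Its stabilizer group is $\{X^aZ^b:a\in U,\ b\in U^\perp\}$, where $\perp$ now refers to the dot product. For $A\in\F^{s\times2s}$, write $\ket A$ for the state of the subspace $\{(u,uA):u\in\F^s\}$. We also read $A$ as an $s\times s$ array with entries in $\F^2$. The string $R_{i,a}=X^{(e_i,a)}$ tests one row: its expectation in $\ket A$ is $1$ if row $i$ of $A$ equals $a$, and $0$ otherwise.

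Partition the vertices greedily into five independent sets, and split these into blocks of at most $s^2$ vertices. There are at most $N/s^2+5\leq6N/s^2$ blocks, and adjacent vertices lie in different blocks. Assign the vertices of each block to distinct cells of $[s]\times[s]$, and give each block two registers. For a vertex $z$ in cell $(i,j)$ and rows $a,b\in(\F^2)^s$, define $O_{z,a,b}=R_{i,a}\otimes R_{j,b}$ on these two registers. Its \emph{color} is $a_j+b_i\in\F^2$. In the state $\ket A\ket B$, exactly one of the strings $O_{z,a,b}$ has expectation $1$, and its color is $A_{ij}+B_{ji}$.

\textbf{Observables and data.} The set $\M$ has two parts.
\begin{itemize}
\item On each register it contains all $X^aZ^b\neq\iden$ with $a\cdot b=0$. Their data are their expectations in $\ket A$, averaged over uniform $A$. Each is the probability that $A$ satisfies a system of linear equations, so it can be computed by Gaussian elimination.
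\item For each edge $zz'$ it contains all $2^{8s}$ products $O_{z,a,b}\,O_{z',a',b'}$. A product is \emph{good} if its two colors are nonzero and different, and \emph{bad} otherwise. The data are $4^{2-4s}/6$ on good products and $0$ on bad ones.
\end{itemize}
These strings are distinct, since a product determines its two blocks, cells and four rows. After Lemma~\ref{lem:lift} there are at most $36N/s+1\leq40N/s$ qubits, and at most $12N2^{6s}+2N2^{8s}+2\leq6N2^{8s}$ observables.

\textbf{Colorable graphs.} Permute the colors of a proper coloring uniformly at random. For each block, let $C$ be its array of colors, with zeros in unused cells. Choose $A$ uniformly and independently for each block, set $B_{ji}=A_{ij}+C_{ij}$, and prepare $\ket A\ket B$. Each of $A$ and $B$ is uniform, so the register data are correct.

Row $i$ of $A$ and row $j$ of $B$ depend on exactly one common entry of $A$, namely $A_{ij}$. Given $C$, they are therefore uniform over the $4^{2s-1}$ pairs $(a,b)$ with $a_j+b_i=C_{ij}$. The endpoints of an edge lie in different blocks, so their rows are independent given the colors. Their two colors are uniform over the six ordered pairs of distinct colors. Each good product thus has expectation $(4^{2s-1})^{-2}/6$, and each bad product has expectation zero. Hence $x\in\STAB(\M)$.

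\textbf{Graphs that are not colorable.} On each register, define
\begin{equation}
F=\sum_{a\cdot b=0}X^aZ^b,\qquad E=\sum_{0\neq v\in\F^{2s}}X^{(0,v)}+\sum_{0\neq u\in\F^s}Z^{(u,0)}.
\end{equation}
The sum $F$ includes the identity, and is proportional to a phase-point operator of the rebit Wigner function~\cite{delfosse}. With $m=|\M|$, set
\begin{equation}
g=(m+1)g_1+g_2,\qquad g_1=\sum_{\text{registers}}(2^h\iden-F),\qquad g_2=\sum_{\text{registers}}E+\sum_{\text{bad products }P}P.
\end{equation}
Every $\ket A$ has $\langle F\rangle=2^h$ and $\langle E\rangle=0$, so $g(x)=0$. Each register carries at least $2^h-1$ observables, so the coefficients of $g_1$ have $\ell_1$ norm at most $2m$. Those of $g_2$ have norm at most $m$. We may therefore take $\kappa=2(m+1)^2$.

We claim that $\langle g\rangle\geq1$ in every pure stabilizer state. Let $\mathcal S$ be the group of its stabilizers supported on a given register. Then $\langle F\rangle$ is an integer with $\langle F\rangle\leq|\mathcal S|\leq2^h$. If $\langle F\rangle<2^h$ on some register, then $\langle g\rangle\geq(m+1)-m=1$.

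Otherwise, on every register $|\mathcal S|=2^h$ and every element of $\mathcal S$ has the form $+X^aZ^b$. Since
\begin{equation}
X^aZ^b\,X^{a'}Z^{b'}=(-1)^{b\cdot a'}X^{a+a'}Z^{b+b'},
\end{equation}
we get $b\cdot a'=0$ for any two elements. If $U$ is the space of their $X$ parts, $\mathcal S$ is thus contained in the stabilizer group of $\ket U$, and equals it by counting. So the whole state is a product of states $\ket U$, and every Pauli term in $g_2$ has expectation $0$ or $1$.

Suppose that all these terms vanish. The two sums in $E$ then say that the projection of $U$ onto its first $s$ coordinates is injective and surjective, respectively. Each block is therefore in a state $\ket A\ket B$. For every edge, exactly one product has expectation $1$, and it must be good. The values $A_{ij}+B_{ji}$ then properly 3-color all vertices that lie on an edge, a contradiction. Hence $\langle g\rangle\geq1$, and Lemma~\ref{lem:lift} gives $\RoM_{\M'}(x')\geq1+1/(2(m+1)^4)$, where $|\M'|=m+2$.
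\end{proof}

It remains to choose the parameters. Write $\lambda(n)=\log(m(n)/n)$, so that $1\leq\lambda(n)\leq2n$. Given a graph with $N$ vertices, $N$ large, let $n$ be the least integer with $n\lambda(n)\geq2^{14}N$. The growth condition gives $\lambda(n)\leq\lambda(n-1)+2\leq3\lambda(n-1)$, and hence $n\lambda(n)\leq6\cdot2^{14}N$. Put $\lambda=\lambda(n)$ and
\begin{equation}
s=\min\big\{\lfloor\sqrt N\rfloor,\ \max\{1,\lfloor\lambda/16\rfloor\}\big\}.
\end{equation}
The instance of Lemma~\ref{lem:red} uses at most $n$ qubits. Indeed, if $s=\lfloor\sqrt N\rfloor$, then $40N/s\leq80\sqrt N\leq n$, because $n^2\geq n\lambda/2\geq2^{13}N$. Otherwise $s\geq\lambda/32$, and $40N/s\leq1280N/\lambda\leq n$. It also has at most $m(n)$ observables: using $2^{8s}\leq256\cdot2^{\lambda/2}$ and $\lambda\leq2\cdot2^{\lambda/2}$,
\begin{equation}
6N2^{8s}\leq6\cdot2^{-14}\,n\lambda\cdot256\cdot2^{\lambda/2}\leq n2^\lambda=m(n).
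\end{equation}
Add idle qubits to reach exactly $n$. The reduction takes time $2^{O(\sqrt N)}$. An algorithm with runtime $2^{o(n\lambda(n))}$ would therefore decide whether $G$ is 3-colorable in time $2^{o(N)}$, contradicting (H1). \hfill$\square$

\end{document}
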